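\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\NM}{\mathcal{NM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Small, $nm$-stable groups, rings and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite group embeds into every open subgroup of some small, $nm$-stable compact $G$-group if and only if it is nilpotent, and we prove the analogous statement for $\F_p$-algebras. So the known virtual nilpotency theorems cannot be improved to any bound on the class, or to any law. We also treat the non-compact case: uncountable small, $nm$-stable Polish $G$-fields exist, all of them are perfect and large, and every countable large field of characteristic $0$ is existentially closed in one of them.
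\end{abstract}

\section{Introduction}

The objects of this paper are the algebraic examples of the small Polish structures introduced by Krupi\'nski in \cite{Kr}.

\begin{definition}
A Polish $G$-group [$G$-ring, $G$-field] is a pair $(X,G)$ in which $X$ is a Polish group [ring, field] and $G$ is a Polish group acting on $X$ continuously by automorphisms. If $X$ is compact, we speak of a compact $G$-group [$G$-ring]. The pair is small if $G$ has countably many orbits on $X^n$ for each $n<\omega$.
\end{definition}

A small structure carries a notion of independence and an associated rank $\NM$, both recalled in Section \ref{prel}. It is called $nm$-stable when this rank is ordinal-valued. This is the counterpart of superstability, and the basic problem is to find out what it implies algebraically.

Krupi\'nski and Wagner \cite{KW} proved that small, $nm$-stable compact $G$-groups are nilpotent-by-finite, and Krupi\'nski \cite{Kr2} proved the same for rings. Dobrowolski and Krupi\'nski \cite{DK} described small compact $G$-rings without assuming $nm$-stability. In the $nm$-stable case, much more than nilpotency was expected; see \cite[Conjecture 5.31]{Kr}, \cite[Section 3]{Kr2} and the introduction to \cite{DK}.

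\begin{conjecture}\label{conj}
Every small, $nm$-stable compact $G$-group is abelian-by-finite. Every small, $nm$-stable compact $G$-ring is null-by-finite.
\end{conjecture}

This holds when the rank is finite or of the form $\omega^\alpha$ \cite{KW,Kr2}, and also when $G$ is compact \cite{Wa,Kr2}. Our first main result is a converse to the nilpotency theorems.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item A finite group $P$ embeds into every open subgroup of some small, $nm$-stable compact $G$-group if and only if $P$ is nilpotent.
\item A finite $\F_p$-algebra $P$ embeds into every open ideal of some small, $nm$-stable compact $G$-ring if and only if $P$ is nilpotent.
\end{enumerate}
\end{theorem}

Thus both parts of Conjecture \ref{conj} fail, and they cannot be repaired by allowing any fixed nilpotency class or derived length. Indeed, free groups are residually finite $p$-groups, so for each non-trivial group law there is a small, $nm$-stable compact $G$-group in which no open subgroup satisfies that law.

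The examples are built from one ring for each prime $p$ and each $c\geq 1$. Call a non-empty subset of $\{1,\dots,c\}$ a {\em degree}. By an {\em algebra} we mean a commutative, associative, non-unital $\F_p$-algebra $A=\bigoplus_I A_I$, graded by the degrees so that $A_IA_J\subseteq A_{I\cup J}$ for disjoint $I,J$, and $A_IA_J=0$ otherwise. A tuple of homogeneous elements is {\em regular} if it is linearly independent modulo $A^2$. Here $A^2$ consists of the finite sums of products; no closure is taken.

\begin{theorem}\label{thm2}
For all $p$ and $c$ there is a metrizable profinite algebra $R$ with the following properties, where $G$ is the group of its graded topological automorphisms.
\begin{enumerate}
\item For each degree $I$, the subgroup $R^2\cap R_I$ is meager in $R_I$.
\item The products of entries of a regular tuple, taken over all non-empty sets of entries with pairwise disjoint degrees, are linearly independent.
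\item Any two regular tuples with the same sequence of degrees lie in one $G$-orbit.
\item $(R,G)$ is small and $nm$-stable, and $\NM(R)<\omega^c$.
\end{enumerate}
\end{theorem}

So $R$ is free as an abstract algebra, and every degree-preserving bijection between finite sets of free generators extends to a topological automorphism.

Much less has been known without compactness. Finding and describing small Polish $G$-rings is stated as a goal in \cite{Kr2}, and Dobrowolski \cite{Do} points to the unexplored structure of $nm$-stable Polish $G$-groups. For fields, the role which algebraic closedness plays in Macintyre's theorem \cite{Ma} turns out to be played by largeness. Recall from \cite{Pop} that a field is {\em large} if every smooth curve over it with a rational point has infinitely many rational points.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item Every uncountable small, $nm$-stable Polish $G$-field is perfect and large.
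\item A countable field $k$ of characteristic $0$ is existentially closed in an uncountable small, $nm$-stable Polish $G$-field $\K$ if and only if $k$ is large. In that case $\K$ can be chosen of $\NM$-rank $1$, and algebraically closed [real closed] if $k$ is.
\end{enumerate}
\end{theorem}

In particular, there is an uncountable simple small Polish $G$-group of finite $\NM$-rank (Corollary \ref{simple}).

Several ideas used below come from elsewhere. The ring $R$ is a projective Fra\"{\i}ss\'e limit in the style of Irwin and Solecki \cite{IS}. Lemma \ref{reg} is the regularization procedure of Green--Tao \cite{GT} and Ananyan--Hochster \cite{AH}, and Lemma \ref{univ} is a relative form of the universality of high rank tensors due to Kazhdan and Ziegler \cite{KZ}. The closest relatives of Theorem \ref{thm2} are the freeness of inverse limits of polynomial rings \cite{ESS} and the ultrahomogeneous tensor spaces of \cite{HS}. The weights in Lemma \ref{tree} form a design in the sense of Nullstellensatz proof complexity \cite{Bu}. The passage from rings to unitriangular groups follows \cite{Kr2}. For the connection between large fields and field topologies, compare \cite{Jo}.

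\section{Preliminaries}\label{prel}

Let $(X,G)$ be as in the introduction. Parameter sets are always finite. We write $G_A$ for the pointwise stabilizer of $A$, and $o(a/A)$ for the $G_A$-orbit of a finite tuple $a$. We say that $a$ is {\em independent} from $B$ over $A$ if $\{g\in G_A: ga\in o(a/AB)\}$ is non-meager in $G_A$, and {\em dependent} otherwise. The rank is defined by the rule that $\NM(a/A)\geq\alpha+1$ if and only if $a$ is dependent over $A$ on some $B\supseteq A$ with $\NM(a/B)\geq\alpha$. Finally, $\NM(X)=\sup_{x\in X}\NM(x/\emptyset)$, and a small $(X,G)$ is {\em $nm$-stable} if this is an ordinal. Dividing $G$ by the kernel of the action changes none of these notions, so we do not insist on faithfulness.

The next fact is from \cite{Kr}; $\oplus$ is the natural sum of ordinals.

\begin{fact}\label{basic}
Let $(X,G)$ be small and $A\subseteq B$.
\begin{enumerate}
\item Independence is invariant, symmetric and transitive. Every orbit over $A$ contains a tuple independent from $B$ over $A$.
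\item $\NM(a/B)\leq\NM(a/A)$, with equality if $a$ is independent from $B$ over $A$. If $\NM(a/A)<\infty$, equality implies independence.
\item $\NM(a/A)=0$ if and only if $o(a/A)$ is countable.
\item $\NM(a/Ab)+\NM(b/A)\leq\NM(ab/A)\leq\NM(a/Ab)\oplus\NM(b/A)$.
\end{enumerate}
\end{fact}

In particular, if $o(a/Ab)$ is countable, then $\NM(a/A)\leq \NM(b/A)$.

Fix a closed invariant set $Y\subseteq X^n$. We call $a\in Y$ {\em generic} over $A$ if $o(a/A)$ is non-meager in $Y$. In a small structure, the generics over $A$ form a comeager subset of $Y$. For generic $a$, the orbit map $G_A\to o(a/A)$ is open by Effros' theorem. This gives the following fact, also found in \cite{Kr}.

\begin{fact}\label{generic}
Let $a$ be generic over $A\subseteq B$. Then $a$ is independent from $B$ over $A$ if and only if $a$ is generic over $B$.
\end{fact}

\begin{remark}\label{transfer}
The class of small, $nm$-stable structures is closed under passing from $(X,G)$ to $(Y,G)$ for an invariant $Y\subseteq X^n$, and under products $(X_1\times X_2,G_1\times G_2)$.
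\end{remark}
{\em Proof.} Smallness is clear in both cases. A finite subset of $Y$ has the same stabilizer as the set of its coordinates, so ranks computed in $Y$ are bounded by ranks of $n$-tuples in $X$. In a product, the set in the definition of independence is a product of two analytic sets, so dependence implies dependence in one of the factors. By induction, the rank is at most the natural sum of the two ranks. \hfill $\square$\\

For a function $P$ from a finite set to $\F_p$, let $\bias(P)$ be the absolute value of the average of $\exp(2\pi iP/p)$. The {\em partition rank} of a multilinear form is the least number of summands needed to write it as a sum of products of two multilinear forms in complementary non-empty sets of arguments.

\begin{fact}\label{bias}
Consider functions on a product of $d$ finite-dimensional $\F_p$-spaces.
\begin{enumerate}
\item (Lovett; see \cite[Section 2]{Mi}.) If $P$ is affine in each argument and $T$ is its $d$-linear part, then $\bias(P)\leq\bias(T)$.
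\item (Bhowmick--Lovett; see \cite[Theorem 3]{Mi} and \cite{Ja}.) For $d\geq2$ and $\varepsilon>0$, the $d$-linear forms of bias at least $\varepsilon$ have partition rank bounded in terms of $p$, $d$ and $\varepsilon$.
\end{enumerate}
\end{fact}

Now fix $p$ and $c$. Subspaces, ideals and maps of algebras are graded. Tuples in algebras consist of homogeneous elements, each with an assigned degree. A product of subspaces means the span of the products. We put $A_i=A_{\{i\}}$ and $A_\lin=\bigoplus_iA_i$. For a finite-dimensional space $X=\bigoplus_{i\leq c}X_i$, the free algebra on $X$ is
$$F(X)=\bigoplus_I\bigotimes_{i\in I}X_i.$$

\begin{definition}
An algebra $A$ is standard if it is finite and generated by $A_\lin$. A homomorphism of standard algebras is strong if it is onto and its kernel is a standard algebra.
\end{definition}

The point is that the kernel must be generated by its linear part as an {\em algebra}, not merely as an ideal. An extension of a standard algebra by a standard ideal is standard. Hence composites of strong maps are strong, and for strong $B\to A$ and $E\to A$ both projections from the fibre product $E\times_AB$ are strong.

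The {\em strength} of a homogeneous element is the least $r$ such that it is a sum of $r$ products of two homogeneous elements, and is $\infty$ if there is no such $r$. The strength of a tuple is the least strength of a non-trivial linear combination of entries of one degree. So regular tuples are the tuples of infinite strength, and homomorphisms do not increase strength. On $F(X)_I$ with $|I|\geq 2$, strength is partition rank.

If all $X_i$ have dimension $m$, then $F(X)_I$ has $p^{m^{|I|}}$ elements, of which only $p^{O(m^{|I|-1})}$ have strength at most a given $r$. So for large $m$ there are tuples in $F(X)$ with any prescribed degrees and strength greater than $r$.

\begin{lemma}\label{reg}
\begin{enumerate}
\item Every finite subset of an algebra lies in the subalgebra generated by a regular tuple.
\item For $m,t<\omega$ and a non-decreasing $\gamma:\omega\to\omega$ there is $l^*$ with the following property. Let $\bar q$ be an $m$-tuple of strength greater than $\gamma(l^*)$, and let $\bar f$ be a tuple of length at most $t$. Then $\bar f$ lies in the subalgebra generated by a tuple $(\bar q,\bar g)$ of some length $l\leq l^*$ and of strength greater than $\gamma(l)$.
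\end{enumerate}
\end{lemma}
{\em Proof.} Suppose that a linear combination of entries of a tuple, in which the entry $g$ has a non-zero coefficient, is a sum of $r$ products. Replace $g$ by the $2r$ factors. The generated subalgebra does not shrink. If $n_d$ counts the entries whose degree has size $d$, then $(n_c,\dots,n_1)$ decreases lexicographically. So only finitely many such steps can be made, which proves (1).

For (2), start from $\bar g=\bar f$. Make a step whenever this is possible with $g$ in $\bar g$ and $r\leq\gamma(l)$, where $l$ is the current length of $(\bar q,\bar g)$. Each vector $(n_c,\dots,n_1)$ now has finitely many possible successors. By K\"onig's lemma, $l$ stays below a bound $l^*$ depending only on $m,t,\gamma$. At the end, the combinations involving $\bar g$ have strength greater than $\gamma(l)$ by construction, and the others by the assumption on $\bar q$. \hfill $\square$

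\section{Main Results}

In this section we prove Theorems \ref{thm2} and \ref{thm1}. The heart of the matter is Proposition \ref{key}, for which we need three lemmas. The first says that a tuple of high strength in a free algebra can be sent anywhere.

\begin{lemma}\label{univ}
For a standard algebra $B$ and $n<\omega$ there is a number $r(B,n)$, non-decreasing in $n$, with the following property. Let $K$ be a standard ideal of $B$ and $s_0:F(X)\to B$ a homomorphism. Let $\bar a$ be a tuple in $F(X)$ of length at most $n$ and strength greater than $r(B,n)$, and let $\bar y\equiv s_0(\bar a)$ modulo $K$. Then $s(\bar a)=\bar y$ for some homomorphism $s$ congruent to $s_0$ modulo $K$.
\end{lemma}
{\em Proof.} Let $I_j$ be the degree of $a_j$. For $t=(t_i)\in\prod_i\Hom(X_i,K_i)$, let $s_t$ be the homomorphism which equals $s_0+t_i$ on $X_i$. Then $s_t(a_j)-y_j\in K_{I_j}$. By orthogonality of characters, it is enough to show that
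$$P(t)=\sum_j\chi_j(s_t(a_j)-y_j)$$
has bias less than $|B|^{-n}$ whenever the functionals $\chi_j\in K_{I_j}^*$ are not all zero.

Take $I$ maximal among the degrees $I_j$ with $\chi_j\neq0$, and fix the $t_i$ with $i\notin I$. Then $P$ is affine in each remaining $t_i$, and its $|I|$-linear part is
$$T=\sum_{I_j=I}\chi_j\Big(\big(\textstyle\prod_{i\in I}t_i\big)(a_j)\Big).$$
Since $K$ is standard, there are $e_i\in K_i$ such that the scalars $\alpha_j=\chi_j(\prod_{i\in I}e_i)$, for $I_j=I$, are not all zero. Restrict $T$ to the maps $t_i=\lambda_i(\cdot)e_i$ with $\lambda_i\in X_i^*$. The result is the tensor $\sum\alpha_ja_j$, whose strength exceeds $r(B,n)$. If $|I|=1$, then $T$ is a non-zero linear form and has bias $0$. Otherwise $T$ has partition rank greater than $r(B,n)$. In both cases Fact \ref{bias} gives the required bound, provided $r(B,n)$ is large enough. \hfill $\square$\\

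The second lemma expresses given elements through new variables, in such a way that the new variables can later be eliminated from any one tuple.

\begin{lemma}\label{step}
Let $Y$ be a subspace of $F(X)$, let $D$ be a standard algebra, and let $n<\omega$. There are a space $M$ and a linear map $q:Y\to F(M)$ with the following property. For each $n$-tuple $\bar f$ in $F(X\oplus M)$ there is a tuple $\bar f'$ in $F(X)$ such that:
\begin{enumerate}
\item $\bar f'\equiv\bar f$ modulo the ideal generated by $M$ and $Y$;
\item every homomorphism $\theta$ from $F(X)$ to an algebra containing $D$, with $\theta(Y)\subseteq D$, extends to $F(X\oplus M)$ so that
$$\theta(M)=D_\lin,\qquad \theta(q(y))=\theta(y)\ \ (y\in Y),\qquad \theta(\bar f)=\theta(\bar f').$$
\end{enumerate}
\end{lemma}
{\em Proof.} Let $\bar y$ be a homogeneous basis of $Y$. Take $l^*$ from Lemma \ref{reg}(2) for $m=\dim Y$, $t=n(1+\dim F(X))$ and $\gamma(l)=r(D,l+\dim D)$. Choose $M$ and $q$ so that $q(\bar y)$ has strength greater than $\gamma(l^*)$ and $\dim M_i\geq l^*+\dim D$ for all $i$.

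Given $\bar f$, write $f_j=f_j^0+\sum_bbf_{j,b}$. Here $f_j^0\in F(X)$, the index $b$ runs through $1$ and a homogeneous basis of $F(X)$, and the $f_{j,b}\in F(M)$ are homogeneous. By Lemma \ref{reg}(2), we have $f_{j,b}=P_{j,b}(q(\bar y),\bar g)$ for graded polynomials $P_{j,b}$ without constant term, where $(q(\bar y),\bar g)$ has length $l\leq l^*$ and strength greater than $\gamma(l)$. Put
$$f'_j=f_j^0+\sum_bbP_{j,b}(\bar y,0).$$
Then (1) holds. Since the $M_i$ are large, we can choose a tuple $\bar e$ in $M$, with the degrees of a homogeneous basis of $D_\lin$, such that $(q(\bar y),\bar g,\bar e)$ still has strength greater than $\gamma(l)$. Given $\theta$, Lemma \ref{univ} with $B=K=D$ yields a homomorphism $F(M)\to D$ which sends $q(\bar y)$ to $\theta(\bar y)$, $\bar g$ to $0$, and $\bar e$ to that basis. It defines the extension required in (2). \hfill $\square$\\

The third lemma will let us stop after finitely many applications of the second. Fix $L\geq1$ and consider the tree of words of length at most $L$ in the letters $1,2,3,4$. Its leaves are the words of length $L$. Let $\Omega$ be the set of labellings $\xi$ of this tree by $0$ and $1$ such that:
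\begin{itemize}
\item the root has label $1$;
\item the children of a vertex with label $0$ are labelled $0000$;
\item the children of a vertex with label $1$ are labelled $1100$, $1011$, $0111$ or $0011$.
\end{itemize}
Give the last four patterns the weights $1,-1,-1,2$, respectively. Let $\nu(\xi)\in\F_p$ be the product of the weights of the patterns below the non-leaves with label $1$. Let $u_v:\Omega\to\F_p$ be the function giving the label of $v$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item $u_v=u_{v1}u_{v2}+u_{v3}u_{v4}$ for each non-leaf $v$, and every $\xi\in\Omega$ has a leaf with label $1$.
\item $\sum_\xi\nu(\xi)=1$.
\item $\sum_\xi\nu(\xi)m(\xi)=0$ for every monomial $m$ in the $u_v$ which has degree at most $L$ and involves a leaf.
\end{enumerate}
\end{lemma}
{\em Proof.} (1) is immediate. The four weights add up to $1$. So summing over all labels strictly below a given vertex contributes the factor $1$, and this gives (2).

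For (3), let $v_0,\dots,v_L$ be the path from the root to a leaf occurring in $m$. For $1\leq j\leq L$, let $W_j$ consist of the three siblings of $v_j$ and their descendants. These $L$ sets are disjoint and do not contain $v_L$, so $m$ involves no vertex of some $W_j$. Only labellings with $\xi(v_j)=1$ contribute to the sum. Fix such a labelling outside $W_j$ and sum over the labels in $W_j$. The result is a multiple of the total weight of the patterns having $1$ in the position of $v_j$. This total is $1-1=0$ for the first two positions and $-1-1+2=0$ for the last two. \hfill $\square$\\

A map between two algebras equipped with maps to $A$ is said to be {\em over $A$} if it commutes with these maps.

\begin{proposition}\label{key}
Let $\rho:B\to A$ and $\sigma:E\to A$ be strong, and let $n<\omega$. There is a strong map $C\to E$ with the following property. Suppose that $\bar z$ is an $n$-tuple in $C$ whose image $\bar x$ in $E$ has strength greater than $r(B,n)$, and that $\bar y$ is a tuple in $B$ with $\rho(\bar y)=\sigma(\bar x)$. Then there is a strong map $C\to B$ over $A$ sending $\bar z$ to $\bar y$.
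\end{proposition}
{\em Proof.} Let $K=\ker\rho$. If $K=0$, take $C=E$. So assume $K_\lin\neq0$. Put
$$\beta=(p-1)\dim B,\qquad L=2c\beta^2n,$$
where we may assume $n\geq1$, and take $\Omega$ as above. Let $P_j\subseteq\F_p^\Omega$ be the span of the $u_v$ with $v$ of length $j$. Then $P_0$ consists of the constants, and $P_{j-1}\subseteq P_j^2$ by Lemma \ref{tree}(1). Identify $B$ with the constant functions in $B^\Omega$. The subalgebras
$$D^j=\bigoplus_IP_j^{|I|}\otimes K_I\subseteq B^\Omega\qquad(0\leq j\leq L)$$
are standard. They satisfy
\begin{equation}\tag{$*$}
D^0=K,\qquad B_\lin D^{j-1}_\lin\subseteq D^j.
\end{equation}

We construct $C$ in two stages. Let $X=E_\lin$, $F^{-1}=F(X)$ and $Y^0=\ker(F(X)\to E)$. For $j=0,\dots,L$ in turn, apply Lemma \ref{step} to $Y^j\subseteq F^{j-1}$, $D^j$ and $n$. This gives $M^j$ and $q^j:Y^j\to F(M^j)$, and we put
$$F^j=F(X\oplus M^0\oplus\dots\oplus M^j),\qquad Y^{j+1}=XM^j\subseteq F^j.$$
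Write $F=F^L$. Let $\epsilon:F\to E$ be the identity on $X$ and zero on all $M^j$. It kills every $Y^j$.

Let $Q$ consist of the homogeneous elements of $M^L$ and the elements $y-q^j(y)$, for homogeneous $y\in Y^j$ and $0\leq j\leq L$. Put $E'=F/(Q)$. The subalgebra of $E'$ generated by the images of the $M^j$ contains the image of $Y^0$, and it is closed under multiplication by $X$. So it is the kernel of the map $E'\to E$ induced by $\epsilon$. Hence this map is strong.

For the second stage, let $S$ be the finite set of homomorphisms $s:F\to B$ with $\rho s=\sigma\epsilon$. Define $\iota:F\to B^S$ by $\iota(f)(s)=s(f)$. By a {\em test} we mean the characteristic function, in $\F_p^S$, of a set
$$\{s\in S:s(f)\in Z\},$$
where $Z\subseteq B$ and $f$ is an element of $Q$ or a homogeneous element of $F_\lin$. A test is {\em marked} if it has this form with $f\in Q$ and $0\notin Z$. The constant $1$ is a test, and if $l$ is a test, so is $1-l$. Let $\M$ be the span of the products $el$, with $e$ a marked test and $l$ a test. Consider the standard algebra
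$$J=\bigoplus_I\M^{|I|}\otimes K_I\subseteq B^S.$$

For any test $l'$ we have $l'(el)=(el')(el)$, so $l'\M\subseteq\M^2$. For $f\in F_i$, the function $\iota(f)$ is a combination of tests with coefficients in $B_i$. It follows that $\iota(F)J\subseteq J$. For $f\in Q$, the function $\iota(f)$ is a combination of marked tests with coefficients in $K$. Marked tests are idempotents in $\M$, so they lie in every power of $\M$, and $\iota(Q)\subseteq J$. Therefore
$$C=\{(f+(Q),\ \iota(f)+h): f\in F,\ h\in J\}$$
is a subalgebra of $E'\times B^S$, and its projection onto $E'$ has kernel $J$. So $C\to E'\to E$ is strong. For $s\in S$, let $\phi_s:C\to B$ evaluate the second coordinate at $s$. This is a map over $A$. The next two claims finish the proof.

\begin{claim}\label{cl1}
If $s(Q)\neq\{0\}$, then $\phi_s$ is strong.
\end{claim}
{\em Proof of Claim \ref{cl1}.} Choose a marked test $e_0$ with $e_0(s)=1$. Then $\phi_s(J)=K$, so the induced map $C\to E'\times_AB$ is onto. It is enough to show that its kernel $\{h\in J:h(s)=0\}$ is standard. Put $\M_s=\{m\in\M:m(s)=0\}$. We have to check that the elements of $\M^d$ vanishing at $s$ lie in $\M_s^d$, for every $d\geq1$.

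First we show that $e_0\M_s\subseteq\M_s^2$. The space $\M_s$ is spanned by the generators $el$ vanishing at $s$ and the differences $e_0-el$ for the other generators. If $el$ vanishes at $s$, then so does some $l'\in\{e,l\}$, and $e_0el=(e_0l')(el)\in\M_s^2$. If $e(s)=l(s)=1$, then
$$e_0(e_0-el)=e_0\cdot e_0(1-e)+e_0\cdot e(1-l),$$
and both summands are covered by the previous case.

Since $\M=\F_pe_0+\M_s$ and $e_0$ is idempotent, we conclude that $\M^d\subseteq\F_pe_0+\M_s^d$, as required. \hfill $\square$

\begin{claim}\label{cl2}
For $\bar z$ and $\bar y$ as in the proposition, there is $s\in S$ with $s(Q)\neq\{0\}$ and $\phi_s(\bar z)=\bar y$.
\end{claim}
{\em Proof of Claim \ref{cl2}.} Write $\bar z=(\bar f+(Q),\iota(\bar f)+\bar h)$. Put $\bar f^L=\bar f$. Going downwards, let $\bar f^{j-1}$ be the tuple in $F^{j-1}$ which Lemma \ref{step} associates with $\bar f^j$. All these tuples are sent to $\bar x$ by $\epsilon$. Hence $\bar f^{-1}$ has strength greater than $r(B,n)$. Since $F(X)$ is free, $\sigma\epsilon$ lifts to a map $F(X)\to B$. By Lemma \ref{univ}, there is such a lift $\theta$ with $\theta(\bar f^{-1})=\bar y$.

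Regard $\theta$ as a map to $B^\Omega$. We have $\theta(Y^0)\subseteq K=D^0$. Now go upwards, extending $\theta$ to $F^0,\dots,F^L$ by Lemma \ref{step}(2). At each step $\theta(M^j)=D^j_\lin$, so $(*)$ gives the hypothesis $\theta(Y^{j+1})\subseteq D^{j+1}$ of the next step. We end with $\theta:F\to B^\Omega$ such that
$$\theta(\bar f)=\bar y,\qquad \theta(y-q^j(y))=0\ \ (y\in Y^j),\qquad\theta(M^j)=P_j\otimes K_\lin.$$
For $\xi\in\Omega$, put $s_\xi(f)=\theta(f)(\xi)$. Then $s_\xi\in S$ and $s_\xi(\bar f)=\bar y$. Also, $s_\xi(M^L)=K_\lin\neq0$, because $\xi$ has a leaf with label $1$. It remains to find $\xi$ with $\bar h(s_\xi)=0$.

For $f\in F_\lin$, the coordinates of $s_\xi(f)$ are linear combinations of the $u_v(\xi)$. For $f\in M^L$, only leaves $v$ occur. Every function $B\to\F_p$ is a polynomial of degree at most $\beta$ in the coordinates. So each test, evaluated at $s_\xi$, is a polynomial of degree at most $\beta$ in the $u_v(\xi)$. A marked test coming from some $y-q^j(y)$ gives zero. A marked test coming from $M^L$ gives a polynomial in the leaves without constant term.

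Consequently, the coordinates $\eta_1,\dots,\eta_m$ of $\bar h(s_\xi)$, where $m\leq n\dim B$, are polynomials of degree at most $2c\beta$ in which every monomial involves a leaf. Thus
$$\prod_{k\leq m}(1-\eta_k^{p-1})$$
is $1$ plus a combination of monomials of degree at most $L$, each involving a leaf. By Lemma \ref{tree}, its sum against $\nu$ equals $1$. So it is non-zero at some $\xi$, and there $\bar h(s_\xi)=0$. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm2}.} Choose a sequence of strong maps
$$0=A^0\leftarrow A^1\leftarrow A^2\leftarrow\cdots$$
such that for every $m$ and every strong $C\to A^m$ there is a strong map $A^l\to C$ over $A^m$, for some $l>m$. This is possible: up to isomorphism there are countably many requirements, and any one of them can be met at any stage $l\geq m$ by putting $A^{l+1}=A^l\times_{A^m}C$.

Let $R$ be the inverse limit. With the topology of uniform convergence, $G$ is a Polish group acting continuously on $R$. Call a map from $R$ to a standard algebra {\em strong} if it is a projection $R\to A^m$ followed by a strong map.

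\begin{claim}\label{cl3}
Let $\bar x$ be a regular tuple in $R$. Let $\pi:R\to A$ and $\rho:B\to A$ be strong, and suppose that $\rho(\bar y)=\pi(\bar x)$. Then there is a strong map $R\to B$ over $A$ sending $\bar x$ to $\bar y$.
\end{claim}
{\em Proof of Claim \ref{cl3}.} Let $n$ be the length of $\bar x$. By compactness, an element of $R$ whose images in all $A^m$ have strength at most $r$ has itself strength at most $r$. So for large $m$ the image of $\bar x$ in $A^m$ has strength greater than $r(B,n)$, and $\pi$ factors through a strong map $A^m\to A$. Take $C\to A^m$ from Proposition \ref{key}. By the choice of the sequence, there is a strong map $R\to C$ over $A^m$. Apply the proposition to the image of $\bar x$ in $C$. \hfill $\square$\\

(1) The set of elements of $R_I$ of strength at most $r$ is compact. Suppose it has non-empty interior. Then, for some $m$, all elements of degree $I$ in the kernel of $R\to A^m$ have strength at most $2r$. But this kernel maps onto every $F(X)$, because the projection $A^m\times F(X)\to A^m$ is strong. This is a contradiction. So $R^2\cap R_I$ is a countable union of nowhere dense sets.

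(2) Apply Claim \ref{cl3} with $A=0$ and $B$ free, sending the entries of the tuple to monomials in pairwise disjoint sets of variables. The products in question go to distinct non-zero monomials.

(3) Let $\bar x$ and $\bar x'$ be regular tuples with the same degrees. We construct strong maps $0=B_0\leftarrow B_1\leftarrow\cdots$ and two compatible systems of strong maps $\pi_k,\pi'_k:R\to B_k$ with $\pi_k(\bar x)=\pi'_k(\bar x')$. For even $k$, choose $m\geq k$ so that $\pi_k$ factors through a strong map $A^m\to B_k$. Let $B_{k+1}=A^m$, let $\pi_{k+1}$ be the projection, and obtain $\pi'_{k+1}$ from Claim \ref{cl3}. For odd $k$, exchange the roles of the two systems. Each system separates points, so it induces a topological isomorphism of $R$ with $\varprojlim B_k$. Composing one isomorphism with the inverse of the other gives an element of $G$ sending $\bar x$ to $\bar x'$.

(4) By Lemma \ref{reg}(1), every finite sequence of elements of $R$ is obtained by applying polynomials to a regular tuple. So smallness follows from (3).

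We show by induction on $|I|$ that $\NM(x/A)\leq\omega^{|I|-1}$ for all $x\in R_I$ and finite $A\subseteq R$, and that the inequality is strict if $x$ is not generic in $R_I$ over $A$.

Suppose that $x$ is not generic over $A$. Choose a regular tuple $\bar b$ generating a subalgebra which contains $A$. After moving $\bar b$ by an element of $G_A$, we may assume that it is independent from $x$ over $A$. By (1) and (3), the elements $x'\in R_I$ for which $(\bar b,x')$ is regular form a comeager orbit over $\bar b$. Since $G_{\bar b}\subseteq G_A$, the element $x$ is not in this orbit. So $x$ is a linear combination of entries of $\bar b$ and of products of entries of a finite tuple $\bar w$ whose degrees are proper subsets of $I$. By Fact \ref{basic} and the induction hypothesis,
$$\NM(x/A)=\NM(x/A\bar b)\leq\NM(\bar w/A\bar b)<\omega^{|I|-1}.$$
(For $|I|=1$ the tuple $\bar w$ is empty, and the rank is $0$.)

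If $x$ is generic over $A$, then by Fact \ref{generic} it is non-generic over every $B\supseteq A$ on which it depends. Hence $\NM(x/A)\leq\omega^{|I|-1}$. This completes the induction. By Fact \ref{basic}(4), $\NM(R)$ is at most the natural sum of the ordinals $\omega^{|I|-1}$ over all degrees $I$, which is less than $\omega^c$. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm1}.} A small, $nm$-stable compact $G$-group [$G$-ring] has a nilpotent subgroup [ideal] of finite index, by \cite{KW} and \cite[Theorem 3.2]{Kr2}. Its closure is nilpotent and open. This proves $(\rightarrow)$ in both parts.

For $(\leftarrow)$, take $(R,G)$ from Theorem \ref{thm2}. Let $U$ be the ring of strictly upper triangular $(c+1)\times(c+1)$ matrices whose $(i,j)$ entry lies in $R_{\{i,\dots,j-1\}}$, and let $H=1+U$. By Remark \ref{transfer}, $(U,G)$ is a small, $nm$-stable compact $G$-ring, and $(H,G)$ is a small, $nm$-stable compact $G$-group.

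Choose non-zero elements $x_i\in R_i$ for $i\leq c$. They form a regular tuple. By Theorem \ref{thm2}(2), the map
$$(\lambda_{ij})\mapsto(\lambda_{ij}\,x_ix_{i+1}\cdots x_{j-1})$$
embeds the ring of strictly upper triangular $(c+1)\times(c+1)$ matrices over $\F_p$ into $U$. By Theorem \ref{thm2}(1), $R_i$ is not discrete, so we can take all $x_i$ in any given open ideal of $R$. Hence every open ideal of $U$ contains a copy of this matrix ring, and every open subgroup of $H$ contains a copy of the unitriangular group $UT_{c+1}(\F_p)$.

For large $c$, a given finite nilpotent $\F_p$-algebra embeds into the former and a given finite $p$-group embeds into the latter, by the regular representations. This proves (2), and it proves (1) for $p$-groups. A finite nilpotent group is the product of its Sylow subgroups, so Remark \ref{transfer} gives (1) in general. \hfill $\square$\\

The ring $R$ itself is commutative, and each of its open ideals contains a non-zero product of $c$ factors. So the nilpotency class is unbounded already for commutative rings.

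\section{Remarks on the compactness assumption}

We now prove Theorem \ref{thm3}. In the next two lemmas, $(\K,G)$ is an uncountable small, $nm$-stable Polish $G$-field, and genericity refers to the space $\K^n$. Since $\K$ is not discrete, the zero set of a non-zero polynomial is nowhere dense.

\begin{lemma}\label{finite}
Let $\phi:\K^n\to\K^n$ be a polynomial map with finite fibres and coefficients in $A$. If $a$ is generic over $A$, then so is $\phi(a)$.
\end{lemma}
{\em Proof.} Put $b=\phi(a)$. Since $o(a/Ab)$ is finite, $\NM(a/A)\leq\NM(b/A)$. Choose $g\in o(a/A)$ generic over $Ab$. Then $g+b$ is also generic over $Ab$. So each of $g$ and $g+b$ is independent from $b$ over $A$, and
\begin{align*}
\NM(g+b/A)&=\NM(g+b/Ab)=\NM(g/Ab)=\NM(a/A)\\
&\leq\NM(b/A)=\NM(b/Ag)=\NM(g+b/Ag).
\end{align*}
By $nm$-stability, $g+b$ is independent from $g$ over $A$. So $g+b$ is generic over $Ag$ by Fact \ref{generic}. Hence $b$ is generic over $Ag$, and therefore over $A$. \hfill $\square$\\

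Identify monic polynomials of degree $n$ with points of $\K^n$.

\begin{lemma}\label{root}
The separable monic polynomials of degree $n$ which have a root in $\K$ form an open set.
\end{lemma}
{\em Proof.} Let $Z$ be the set of all monic polynomials of degree $n$ with a root in $\K$. It is analytic and $G$-invariant. Let $O$ be the largest open set in which $Z$ is comeager. Then $Z\triangle O$ is meager and $G$-invariant, so it contains no generic point.

For a monic $h$ of degree $n$ and a polynomial $\theta$ of degree less than $n$, let $\tau(\theta,h)$ be the characteristic polynomial of multiplication by $\theta$ on $\K[T]/(h)$. Its roots are the values of $\theta$ at the roots of $h$. So, for separable $h$, the polynomial map $\theta\mapsto\tau(\theta,h)$ has finite fibres. Suppose that $\theta$ is generic over the coefficients of $h$. Then $\tau(\theta,h)$ is generic by Lemma \ref{finite}. In particular it is separable, so $\K[T]/(h)\cong\K[T]/(\tau(\theta,h))$. Thus, for such $h$ and $\theta$,
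$$h\in Z\iff\tau(\theta,h)\in Z\iff\tau(\theta,h)\in O.$$

Now let $h_0\in Z$ be separable, and let $\theta_0$ be generic over its coefficients. By continuity, there are neighbourhoods $W$ of $\theta_0$ and $W'$ of $h_0$ with $\tau(W\times W')\subseteq O$ and with all members of $W'$ separable. For any $h\in W'$, the set $W$ contains a point generic over the coefficients of $h$. So $h\in Z$. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm3}.} (1) In characteristic $p$, Lemma \ref{finite} shows that the subfield of $p$-th powers is non-meager. It is analytic, so it is open by Pettis' theorem. An open subfield of a non-discrete field is the whole field, since $x=(xy)/y$ for small $y\neq0$. So $\K$ is perfect.

Let $\Gamma$ be a smooth curve over $\K$ with a rational point $P$. We may assume that $\Gamma$ is connected and projective. Since $\K$ is infinite, the Riemann--Roch and Bertini theorems give a finite morphism $\Gamma\to\mathbb{P}^1$ which sends $P$ to $0$ and is \'etale over $0$. The algebra of the fibre over $0$ has a primitive element. Lifting it, we present $\Gamma$ over a Zariski neighbourhood of $0$ by an equation $f(x,T)=0$, where $f$ is monic in $T$, has coefficients regular at $0$, and $f(0,T)$ is separable. The point $P$ gives a root of $f(0,T)$ in $\K$. By Lemma \ref{root}, $f(x,T)$ has a root in $\K$ for all $x$ near $0$. So $\Gamma(\K)$ is infinite.

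(2) Largeness passes to existentially closed subfields, so $(\rightarrow)$ follows from (1).

For $(\leftarrow)$, put $k_0=k$. Let $k_{m+1}$ be the field of Puiseux series over $k_m$, in a new variable $t$, which are algebraic over $k_m(t)$. It is a countable henselian valued field with value group $\mathbb{Q}$ and residue field $k_m$, and it has transcendence degree $m+1$ over $k$. Let $V_m\subseteq k_{m+1}$ be its valuation ring and $\res:V_m\to k_m$ the residue map.

Let $\K$ consist of the sequences $(x_m)_{m\geq m_0}$ with $x_{m+1}\in V_m$ and $\res(x_{m+1})=x_m$, two sequences being identified if they eventually agree. With coordinatewise operations, $\K$ is an uncountable field containing $k$. The sets $\{x:x_m=a\}$, for $a\in k_m$, form a basis of a field topology. The subring of those $x$ for which $x_0$ is defined is open, has countable index, and is an inverse limit of countable discrete rings. So the topology is Polish.

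Let $G$ be the group of sequences $(\sigma_m)\in\prod_m\Aut(k_m/k)$ such that $\sigma_{m+1}$ preserves $V_m$ and induces $\sigma_m$ on the residue field. It is a closed subgroup of the product, and it acts continuously on $\K$.

\begin{claim}\label{cl4}
Every tuple $\bar x$ in $\K$ which is algebraically independent over $k$ has an open orbit.
\end{claim}
{\em Proof of Claim \ref{cl4}.} The ideals of relations over $k$ of the tuples $\bar x_m$ form a descending chain of prime ideals with zero intersection. The chain stabilizes, so some $\bar x_m$ is algebraically independent. We show that every $\bar y$ with $\bar y_m=\bar x_m$ lies in the orbit of $\bar x$.

Put $\sigma_l=\mathrm{id}$ for $l\leq m$. Suppose that $l\geq m$ and $\sigma_l(\bar x_l)=\bar y_l$. Extend $\bar x_{l+1}$ to a tuple $\bar a$ in $V_l$ whose residues form a transcendence basis of $k_l$ over $k$. Extend $\bar y_{l+1}$ to a tuple $\bar b$ with $\res(\bar b)=\sigma_l(\res(\bar a))$. Let $k'$ and $k''$ be the relative algebraic closures of $k(\bar a)$ and $k(\bar b)$ in $k_{l+1}$. By Hensel's lemma, $\res$ maps each of them isomorphically onto $k_l$. So $\sigma_l$ lifts to an isomorphism $k'\to k''$ sending $\bar a$ to $\bar b$. Fixing all rational powers of $t$, we extend it to an isomorphism of valued fields $k'(t^{\mathbb{Q}})\to k''(t^{\mathbb{Q}})$.

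Comparing transcendence degrees, we see that $k_{l+1}$ is an immediate algebraic extension of each of these two fields. It is henselian of residue characteristic $0$, so by Ostrowski's lemma it is the henselization of each. Therefore the isomorphism extends to an automorphism $\sigma_{l+1}$ of the valued field $k_{l+1}$. It induces $\sigma_l$ and sends $\bar x_{l+1}$ to $\bar y_{l+1}$. \hfill $\square$\\

There are only countably many open orbits. Every tuple is algebraic over $k(\bar x)$ for an algebraically independent subtuple $\bar x$, and $k(\bar x)$ is countable. So $(\K,G)$ is small.

Let $A$ be finite, and let $A_0\subseteq A$ be a transcendence basis of $k(A)$ over $k$. If $x$ is transcendental over $k(A)$, then $o(x/A_0)$ is open by Claim \ref{cl4}. Since $G_A$ has finite index in $G_{A_0}$, the element $x$ is generic over $A$. All other elements have finite orbits over $A$. By Facts \ref{basic}(3) and \ref{generic}, $\NM(\K)=1$.

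A large field is existentially closed in its Laurent series field, and non-trivially valued henselian fields are large \cite{Pop}. Since $k$ is large, induction shows that $k$ is existentially closed in every $k_m$. If a tuple $\bar x$ in $\K$ solves a finite system of equations and inequations over $k$, then so does $\bar x_m$ for large $m$. Hence $k$ is existentially closed in $\K$.

Finally, if $k$ is algebraically closed [real closed], then so is each $k_m$. A separable monic polynomial over $\K$ has a separable image over $k_m$ for large $m$, and each root of this image lifts to $\K$ by repeated use of Hensel's lemma. So $\K$ is algebraically closed in the first case. In the second case, polynomials of odd degree have roots, one of $\pm x$ is a square for every $x$, and $-1$ is not a sum of squares; so $\K$ is real closed. \hfill $\square$

\begin{corollary}\label{simple}
There is an uncountable small Polish $G$-group of finite $\NM$-rank which is simple and has no solvable subgroup of countable index.
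\end{corollary}
{\em Proof.} Take an algebraically closed $\K$ of rank $1$ from Theorem \ref{thm3}. The group $SO_3(\K)\cong PSL_2(\K)$ is simple, and it is a closed invariant subset of $\K^9$. So it is small and of finite rank. A proper algebraic subgroup has uncountable index. Hence every subgroup of countable index is Zariski dense, and so is not solvable. \hfill $\square$\\

Thus compactness is essential in the theorem of Krupi\'nski and Wagner, even in finite rank. The existence part of Theorem \ref{thm3} uses characteristic $0$ through Ostrowski's lemma, and we do not know whether this restriction is needed.

\begin{question}
Is every countable perfect large field of positive characteristic existentially closed in an uncountable small, $nm$-stable Polish $G$-field?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} T. Ananyan, M. Hochster, {\em Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

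\bibitem{Bu} S. Buss, {\em Lower bounds on Nullstellensatz proofs via designs}, in: Proof Complexity and Feasible Arithmetics, Amer. Math. Soc., 1998.

\bibitem{Do} J. Dobrowolski, {\em New examples of small Polish structures}, J. Symbolic Logic 78 (2013); arXiv:1206.5373.

\bibitem{DK} J. Dobrowolski, K. Krupi\'nski, {\em Locally finite profinite rings}, arXiv:1306.5970.

\bibitem{ESS} D. Erman, S. Sam, A. Snowden, {\em Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019).

\bibitem{GT} B. Green, T. Tao, {\em The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. 4 (2009).

\bibitem{HS} N. Harman, A. Snowden, {\em Ultrahomogeneous tensor spaces}, arXiv:2207.09626.

\bibitem{IS} T. Irwin, S. Solecki, {\em Projective Fra\"{\i}ss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{Ja} O. Janzer, {\em Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Analysis (2020).

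\bibitem{Jo} W. Johnson, {\em Largeness and generalized t-henselianity}, preprint, 2025.

\bibitem{KZ} D. Kazhdan, T. Ziegler, {\em Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. 30 (2020).

\bibitem{Kr} K. Krupi\'nski, {\em Some model theory of Polish structures}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Kr2} K. Krupi\'nski, {\em On relationships between algebraic properties of groups and rings in some model-theoretic contexts}, J. Symbolic Logic 76 (2011); arXiv:1007.0532.

\bibitem{KW} K. Krupi\'nski, F. Wagner, {\em Small, $nm$-stable compact $G$-groups}, Israel J. Math. 194 (2013); arXiv:1006.5139.

\bibitem{Ma} A. Macintyre, {\em On $\omega_1$-categorical theories of fields}, Fund. Math. 71 (1971).

\bibitem{Mi} L. Mili\'cevi\'c, {\em Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019); arXiv:1902.09830.

\bibitem{Pop} F. Pop, {\em Embedding problems over large fields}, Ann. of Math. 144 (1996).

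\bibitem{Wa} F. Wagner, {\em Small profinite $m$-stable groups}, Fund. Math. 176 (2003).

\end{thebibliography}

\end{document}
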